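# Extremal Rays and Riemann–Roch on a Complex Conformal Manifold

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A *holomorphic conformal structure* on a complex manifold $X$ of dimension $n$ consists of a line bundle $N$ and a section $g\in H^0(S^2\Omega^1_X(N))$ that is non-degenerate at each point. If $s_\alpha$ is a holomorphic frame of $N$ on an open set $U_\alpha$, then $g=g_\alpha\otimes s_\alpha$ for a holomorphic metric $g_\alpha$. Two such metrics differ by an invertible factor, $g_\alpha=f_{\alpha\beta}g_\beta$. The model is the hyperquadric $\mathbb Q^n=\{\sum z_i^2=0\}\subset\mathbb P^{n+1}$. At a nonzero point $z$ of its affine cone, $\sum dz_i^2$ induces a non-degenerate form on $z^\perp/\mathbb Cz$, and these forms define a conformal structure with $N=\mathcal O_{\mathbb Q^n}(2)$.

Kobayashi and Ochiai [9] classified the compact Kähler–Einstein examples and raised the following problem.

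**Question.** *In dimension $n\ge3$, is $\mathbb Q^n$ the only Fano manifold that carries a holomorphic conformal structure?*

Ye [13] answered it in a stronger form. The purpose of this paper is to give a short proof of that result.

**Theorem 2.1** (Ye). *A complex projective manifold of dimension $n\ge3$ that carries a holomorphic conformal structure, and whose canonical bundle is not nef, is isomorphic to $\mathbb Q^n$.*

The difficulty is to prove that $N$ is ample and has a square root. The classical index theorem of [8] then applies. Ye identifies the general extremal rational curves with null geodesics, using LeBrun's contact geometry, and makes a close study of the divisor swept out by those through one point.

Later approaches go through flatness. Hwang and Mok [6] treat irreducible reductive $G$-structures on uniruled manifolds, and Belgun [1] shows that a rational null geodesic forces conformal flatness. Biswas and McKay [2] prove a general theorem on Cartan geometries with a rational curve, which implies Theorem 2.1 when applied to the normal conformal connection. If one already knows that $X$ is Fano and that all its rational curves have anticanonical degree at least $n$, one can instead invoke the much deeper numerical characterization of quadrics [4]. A logarithmic version of Theorem 2.1 appears in [3].

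Our proof needs no null geodesics, Cartan connection, flatness or developing map. It also needs no compactification or quotient of a family of curves. It yields the following extension of [13, Corollary 1.7], which is also a consequence of [2].

**Corollary 1.4.** *A projective conformal manifold of dimension $n\ge3$ that contains a rational curve is isomorphic to $\mathbb Q^n$.*

The idea is to take traces in a single curvature formula. A trace along a rational curve of $N$-degree at most two shows that the degree is exactly two, and that $T_X$ splits there as it does on a line of $\mathbb Q^n$. It follows that an extremal contraction maps $X$ to a point. The traces of the powers of the curvature then show, by Riemann–Roch, that $N$ has as many sections as $\mathcal O_{\mathbb Q^n}(2)$. So many sections exist that a whole pencil of them vanishes to order three at a given point. This pencil has the divisor swept out by our curves as a fixed component, and that divisor must be a square root of $N$.

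Several ingredients are borrowed.

- The curvature formula is the Dolbeault form of the known expression for the Atiyah class of a conformal manifold ([9], [7, §2]). Jahnke and Radloff [7, §3] used that expression to exclude rational curves from the fibers of an Iitaka fibration.
- The resulting Chern class identities are due to Kobayashi and Ochiai [9]; see also [12, §8]. We use them as in Hirzebruch's proportionality principle.
- The swept-out divisor and the final appeal to [8] come from [13].
- Lemma 2.3 is in the spirit of Hwang and Mok's work on minimal rational tangents.
- Comparing vanishing orders with degrees on rational curves is familiar from the boundedness of Fano manifolds [10, Chapter V].

What we have not found elsewhere is the trace argument of Lemma 1.2 and the construction of the square root of $N$ by counting sections.

Section 1 proves the curvature formula and its two consequences. Section 2 proves Theorem 2.1. Besides Chern–Weil theory, Hirzebruch–Riemann–Roch [5], Kodaira vanishing and the splitting of bundles on $\mathbb P^1$, we use only the three standard results stated in §2, all of which are also used in [13].

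Manifolds are connected and complex, and $n\ge3$ throughout. We write line bundles on $X$ additively, abbreviate $\mathcal O_{\mathbb P^1}(a)$ to $\mathcal O(a)$, and denote the transpose of a matrix $A$ by $A^{\mathsf T}$. A tangent vector $u$ is *null* if $g(u,u)=0$.

## §1. Two Traces of the Curvature

In this section $X$ carries a conformal structure $(N,g)$. The form $g$ identifies $T_X$ with $\Omega^1_X(N)$, so taking determinants gives
$$-2K_X=nN.\tag{1.1}$$

Fix a Hermitian metric on $N$ and put $\theta_\alpha=\partial\log|s_\alpha|$. Since $s_\beta=f_{\alpha\beta}s_\alpha$, we have
$$\theta_\beta-\theta_\alpha=\tfrac12\,d\log f_{\alpha\beta}.\tag{1.2}$$
Thus $\omega=\bar\partial\theta_\alpha$ is a global $(1,1)$-form. The curvature of $N$ is $2\omega$, so $\frac{\sqrt{-1}}{2\pi}\omega$ represents $\frac12c_1(N)$.

Shrinking $U_\alpha$, choose a holomorphic coframe $e_1,\dots,e_n$ with $g_\alpha=\sum e_i^2$. Write $\theta_\alpha=\sum c_je_j$ and $\eta_j=\bar\partial c_j$. Let $A$ be the matrix of $(1,1)$-forms
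$$A_{ij}=\eta_j\wedge e_i,\qquad\text{so that}\qquad \operatorname{tr}A=\sum_j\eta_j\wedge e_j=\omega .$$

**Lemma 1.1.** *There is a $C^\infty$ connection $\nabla$ on $T_X$ whose matrix in every holomorphic frame has type $(1,0)$. Its curvature is the sum of a part of type $(2,0)$ and a part $\Theta$ of type $(1,1)$. In the frame dual to $e_1,\dots,e_n$,*
$$\Theta=\omega I+A-A^{\mathsf T}.\tag{1.3}$$

*Proof.* For a $(1,0)$-form $\theta$, put
$$\Gamma(\theta)_uw=\theta(u)w+\theta(w)u-g_\alpha(u,w)\theta^\sharp,$$
where $g_\alpha(\theta^\sharp,\cdot)=\theta$. This does not change when $g_\alpha$ is rescaled. Let $\nabla^\alpha$ be the holomorphic Levi-Civita connection of $g_\alpha$. The usual formula for a conformal change of metric reads
$$\nabla^\alpha=\nabla^\beta+\Gamma(\tfrac12\,d\log f_{\alpha\beta}).$$
By (1.2), the connections $\nabla^\alpha+\Gamma(\theta_\alpha)$ agree on overlaps. They define $\nabla$, which is a Weyl connection.

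In the given frame, the matrix $M$ of $\nabla$ has entries
$$M_{ij}=(\text{a holomorphic 1-form})+\theta_\alpha\delta_{ij}+c_je_i-c_ie_j .$$
These have type $(1,0)$. The curvature $dM+M\wedge M$ is therefore $\bar\partial M$ plus a matrix of type $(2,0)$, and $\bar\partial M$ is the right side of (1.3). ∎

We first take a trace along a rational curve.

**Lemma 1.2.** *Let $f:\mathbb P^1\to X$ be a non-constant holomorphic map with $d=\deg f^*N\le2$. Then $d=2$ and*
$$f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus(n-2)}\oplus\mathcal O.\tag{1.4}$$

*Proof.* Write $f^*T_X=\bigoplus\mathcal O(a_i)$. Let $E$ be the sum of the summands with $a_i\ge2$, let $r$ be its rank, and let $P$ be the projection onto $E$ along the other summands. The nonzero map $df:\mathcal O(2)\to f^*T_X$ has image in $E$, so $r\ge1$. Moreover $g$ vanishes on $E\otimes E$, because every map $\mathcal O(a_i+a_j)\to\mathcal O(d)$ is zero when $a_i+a_j\ge4$.

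Give $E$ the connection $P\circ f^*\nabla$. In a holomorphic frame adapted to the splitting, its matrix is a diagonal block of the matrix of $f^*\nabla$. On a curve, the curvature of a connection matrix of type $(1,0)$ is just its $\bar\partial$. Hence
$$\deg E=\frac{\sqrt{-1}}{2\pi}\int_{\mathbb P^1}\operatorname{tr}(P\,f^*\Theta).$$

We compute the integrand in the frame of Lemma 1.1. In a local coordinate $t$, write $f^*e_i=u_i\,dt$ and $f^*\eta_j=b_j\,d\bar t$, and view $u$ and $b$ as column vectors. Then $u=f'(t)$ and $f^*A=ub^{\mathsf T}\,d\bar t\wedge dt$. Since $u$ lies in $E$, we have $Pu=u$. Since $g$ vanishes on $E\otimes E$, we also have $u^{\mathsf T}Pb=g_\alpha(u,Pb)=0$. Therefore
$$\operatorname{tr}(P\,f^*A)=f^*\omega,\qquad \operatorname{tr}(P\,f^*A^{\mathsf T})=0 .$$
By (1.3), the integrand is $(r+1)f^*\omega$. It follows that
$$2r\le\deg E=\frac{(r+1)d}{2}\le r+1.\tag{1.5}$$
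This forces $r=1$, $d=2$ and $E=\mathcal O(2)$.

Finally, $f^*T_X\cong f^*\Omega_X^1\otimes\mathcal O(2)$, so the list of the $a_i$ is invariant under $a\mapsto2-a$. Exactly one $a_i$ is at least $2$, and it equals $2$. Hence exactly one is at most $0$, and it equals $0$. The rest equal $1$. ∎

Next we take the traces of the powers of $\Theta$.

**Proposition 1.3.** *If $X$ is projective, then*
$$\chi(X,N)=\left(\binom{n+3}{2}-1\right)\chi(X,\mathcal O_X).$$

*Proof.* The forms $e_i$ and $\eta_j$ anticommute, which gives
$$A^2=-\omega A,\qquad AA^{\mathsf T}=A^{\mathsf T}A=0.$$
Indeed, $\sum_j\eta_j\wedge e_i\wedge\eta_k\wedge e_j=-\omega\wedge\eta_k\wedge e_i$, while each term in the other two products contains a repeated factor. The entries of $A$ commute with one another, so for $p\ge1$ we get
$$\operatorname{tr}(A-A^{\mathsf T})^p=(1+(-1)^p)\operatorname{tr}A^p=-(1+(-1)^p)\,\omega^p.$$
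By (1.3) and the binomial theorem,
$$\operatorname{tr}\Theta^p=(n+2-2^p)\,\omega^p\qquad(p\ge1).\tag{1.6}$$

Let $R$ be the full curvature of $\nabla$. By Riemann–Roch and Chern–Weil theory, $\chi(X,mN)$ is the integral of a universal polynomial in $m\omega$ and the forms $\operatorname{tr}R^p$. Only terms of type $(n,n)$ contribute to the integral. As $R$ has no $(0,2)$-part, its $(2,0)$-part cannot occur in such a term. We may thus replace $R$ by $\Theta$, and (1.6) gives
$$\chi(X,mN)=q_n(m)\int_Xc_1(N)^n,$$
where the polynomial $q_n$ depends only on $n$. This formula also applies to $\mathbb Q^n$, where $\chi(\mathcal O_{\mathbb Q^n})=1$ and $\chi(\mathcal O_{\mathbb Q^n}(2))=\binom{n+3}{2}-1$. Hence $q_n(1)=\left(\binom{n+3}{2}-1\right)q_n(0)$, and the proposition follows. ∎

We close the section with an application of the main theorem. It is not used in §2.

**Corollary 1.4.** *A projective conformal manifold of dimension $n\ge3$ that contains a rational curve is isomorphic to $\mathbb Q^n$.*

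*Proof.* By Lemma 1.2, every rational curve has $N$-degree at least two. By (1.1), $K_X$ is negative on it, so Theorem 2.1 applies. ∎

## §2. Conformal Manifolds with an Extremal Ray

From now on $X$ is projective, carries a conformal structure $(N,g)$, and has $K_X$ not nef.

**Theorem 2.1.** *Under these assumptions, and for $n\ge3$, we have $X\cong\mathbb Q^n$.*

We deform one extremal rational curve. The tangent vectors of the deformations will show that $\operatorname{Pic}X\cong\mathbb Z$, and the pairs of points they join will produce a square root of $N$. Let us first state the results that we quote. They hold for every projective manifold $X$ of dimension $n$.

**(A) Cone and contraction theorems** [11, Theorems 1.24 and 3.7]. If $K_X$ is not nef, there is a morphism $f:\mathbb P^1\to X$ with
$$0<-\deg f^*K_X\le n+1,$$
and there is a surjective morphism $\varphi:X\to Z$ to a projective variety, with the following properties. The map $\varphi\circ f$ is constant, and every line bundle $L$ with $\deg f^*L=0$ is a pull-back from $Z$.

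**(B) Deformations of morphisms** [10, II.1.7]. If $H^1(f^*T_X)=0$, then $\operatorname{Hom}(\mathbb P^1,X)$ is smooth at $[f]$, with tangent space $H^0(f^*T_X)$.

**(C) The index theorem of Kobayashi and Ochiai** [8]. If $-K_X=nH$ for an ample line bundle $H$, then $X\cong\mathbb Q^n$.

Fix $f$ and $\varphi$ as in (A), and write $\deg L=\deg f^*L$. By (1.1),
$$\deg N\le\frac{2(n+1)}{n}<3.$$
So Lemma 1.2 applies: $\deg N=2$, $\deg(-K_X)=n$, and $f^*T_X$ is given by (1.4).

By (B), the point $[f]$ has a smooth irreducible Zariski open neighborhood $V$ in $\operatorname{Hom}(\mathbb P^1,X)$. Since $V$ is connected, $\deg v^*L=\deg L$ for every $[v]\in V$ and every line bundle $L$. In particular $v^*N\cong\mathcal O(2)$. Regarding $T_X$ as a variety of dimension $2n$, consider the morphisms
$$\tau:V\to T_X,\quad[v]\mapsto v'(0),\qquad\qquad\varepsilon:V\to X\times X,\quad[v]\mapsto(v(0),v(\infty)).$$

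**Lemma 2.2.** *The images of $\tau$ and $\varepsilon$ have dimension at least $2n-1$.*

*Proof.* Each map restricts $v$ to a divisor $\Delta\subset\mathbb P^1$ of degree two, namely $2[0]$ or $[0]+[\infty]$. Its differential at $[f]$ is the restriction map $H^0(f^*T_X)\to H^0(f^*T_X|_\Delta)$. By (1.4), the source has dimension $2n$, and the kernel $H^0(f^*T_X(-\Delta))$ has dimension one. ∎

**Lemma 2.3.** *The homomorphism $\deg:\operatorname{Pic}X\to\mathbb Z$ is injective.*

*Proof.* Let $S\subset T_X$ be the variety of null vectors. It is a fiber bundle over $X$ whose fiber is a quadric cone of rank $n\ge3$. So $S$ is irreducible of dimension $2n-1$. For $[v]\in V$, the pull-back of $g$ to $\mathbb P^1$ is a section of $S^2\Omega^1_{\mathbb P^1}\otimes v^*N\cong\mathcal O(-2)$, hence is zero. Thus $\tau(V)\subset S$, and Lemma 2.2 shows that $\tau(V)$ is Zariski dense in $S$.

Embed $Z$ in a projective space $\mathbb P^k$. For every $[v]\in V$, the map $\varphi\circ v:\mathbb P^1\to\mathbb P^k$ has the same degree as $\varphi\circ f$, so it is constant. Therefore $d\varphi$ vanishes on $\tau(V)$, and by density on $S$. The null vectors span every tangent space, so $d\varphi=0$ and $Z$ is a point. By (A), every line bundle of degree zero is trivial. ∎

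If $H$ is ample, Lemma 2.3 gives $(\deg H)L=(\deg L)H$ for every line bundle $L$. So $L$ is ample, trivial or the dual of an ample bundle according as $\deg L$ is positive, zero or negative. In particular, $N$ and $-K_X$ are ample, and every nonzero effective divisor has positive degree.

*Proof of Theorem 2.1.* Both $-K_X$ and $N-K_X$ are ample. Kodaira vanishing gives $\chi(X,\mathcal O_X)=1$ and $\chi(X,N)=h^0(N)$. By Proposition 1.3,
$$h^0(N)=\binom{n+3}{2}-1=\binom{n+2}{2}+n+1.\tag{2.1}$$

By Lemma 2.2, the first projection $\varepsilon(V)\to X$ has a fiber of dimension at least $n-1$. In other words, there is a point $x\in X$ such that the constructible set
$$\Sigma=\{\,v(\infty)\;:\;[v]\in V,\ v(0)=x\,\}$$
has dimension at least $n-1$. Choose a prime divisor $D$ in the closure of $\Sigma$.

Let $W\subset H^0(N)$ be the space of sections that vanish to order at least three at $x$. The $2$-jets at $x$ form a space of dimension $\binom{n+2}{2}$, so (2.1) gives $\dim W\ge n+1$. Take $s\in W$ and $[v]\in V$ with $v(0)=x$. Then $v^*s$ is a section of $\mathcal O(2)$ with a zero of order at least three, so $v^*s=0$. Hence $s$ vanishes on $\Sigma$, and therefore on $D$. This proves
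$$h^0(N-D)\ge n+1\ge2.$$

Consequently $N-D$ is linearly equivalent to a nonzero effective divisor. The degrees of $D$ and $N-D$ are then positive integers whose sum is $\deg N=2$. So $\deg D=1$, and $D$ is ample. Since $\deg(-K_X)=n$, Lemma 2.3 gives $-K_X=nD$. By (C), $X\cong\mathbb Q^n$. ∎

## References

[1] F. A. Belgun, *Null-geodesics in complex conformal manifolds and the LeBrun correspondence*, arXiv:math/0002225.

[2] I. Biswas, B. McKay, *Holomorphic Cartan geometries and rational curves*, arXiv:1005.1472.

[3] M. Corrêa, A. Massarenti, *Log-conformal projective manifolds*, arXiv:2604.16215.

[4] T. Dedieu, A. Höring, *Numerical characterisation of quadrics*, arXiv:1507.08489.

[5] F. Hirzebruch, *Topological Methods in Algebraic Geometry*, 3rd ed., Springer, 1966.

[6] J.-M. Hwang, N. Mok, *Uniruled projective manifolds with irreducible reductive $G$-structures*, J. reine angew. Math. **490** (1997), 55–64.

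[7] P. Jahnke, I. Radloff, *Projective threefolds with holomorphic conformal structure*, arXiv:math/0406113.

[8] S. Kobayashi, T. Ochiai, *Characterizations of complex projective spaces and hyperquadrics*, J. Math. Kyoto Univ. **13** (1973), 31–47.

[9] S. Kobayashi, T. Ochiai, *Holomorphic structures modeled after hyperquadrics*, Tôhoku Math. J. **34** (1982), 587–629.

[10] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[11] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[12] B. McKay, *Characteristic forms of complex Cartan geometries II*, arXiv:2201.05038.

[13] Y.-G. Ye, *Extremal rays and null geodesics on a complex conformal manifold*, arXiv:alg-geom/9206004.
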